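\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tE}{\widetilde{\mathcal{E}}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\oX}{\overline{X}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ii}{{\rm i}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ord}{ord}
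\DeclareMathOperator{\cd}{cd}

\begin{document}
\title[Miura transformations between discrete Painlev\'e equations]{Miura transformations and algebraic relations between elliptic and other discrete Painlev\'e equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Joshi and Nakazono obtained an elliptic Painlev\'e equation from a next-nearest-neighbor translation, and distinguished it from Sakai's equation by the non-conjugacy of the translations.
We determine all algebraic transformations between discrete Painlev\'e equations, for every surface type, every element of infinite order and all parameter values with non-torsion step.
Each of them is the inverse of a folding followed by a folding.
Its degree is at most $12$, and at most $8$ in the elliptic case; both bounds are attained.
These transformations account for all algebraic relations among any number of non-classical solutions.
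The next-nearest-neighbor equation is related to Sakai's equation exactly on an explicit union of loci of codimension four, and the equation of Ramani, Carstea and Grammaticos is a double cover of Sakai's equation.
\end{abstract}
\maketitle

\section{Introduction}
Every element of infinite order in the affine Weyl group $W(E_8^{(1)})$ gives an elliptic difference equation of Painlev\'e type, and one would like to know which of these equations are really different.
Sakai's equation \cite{Sakai,MSY} comes from a nearest-neighbor vector (NV) of the $E_8$ lattice, of squared length $2$.
Joshi and Nakazono \cite{JN} realized the group in terms of Jacobian elliptic functions and derived the equation of a next-nearest-neighbor vector (NNV), of squared length $4$; see also \cite{CDT}.
They assert that it is not related to Sakai's equation by a Miura transformation or a projective reduction, on the grounds that the translations are not conjugate.
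Conjugacy, however, concerns only birational changes of variables that respect the spaces of initial values.
It does not control transformations of higher degree, or relations that involve more than two solutions.

In this paper, we find all such transformations and relations, for the whole of Sakai's list and without assuming that the parameters are generic.
By a Miura transformation we mean any finite-to-finite algebraic correspondence between the solutions of two equations whose degree is bounded in the time $n$.
Its coefficients may depend on $n$ arbitrarily.
We assume only that the step of the equation is not a torsion point, and this assumption cannot be dropped.

Our main result is a Galois correspondence (Theorem \ref{thm:main}).
Each Miura equivalence class contains an equation $\tE$, with a finite symmetry group $\Gamma$, such that the members of the class are the quotients of $\tE$ by the subgroups of $\Gamma$ and the Miura transformations are given by double cosets.
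The group $\Gamma$ belongs to a list of nine groups, the largest having order $12$.
We then show that every algebraic relation among solutions that are neither algebraic nor confined to a first-order equation follows from Miura transformations between pairs of them (Theorem \ref{thm:relations} and Corollary \ref{cor:fields}).

For elliptic equations the answer is more explicit.
A Miura transformation changes the squared length of the translation by a factor of $1$, $2$, $3$, $4$ or $8$, and outside countably many loci of codimension four it is an isomorphism (Theorem \ref{thm:elliptic}).
This proves the assertion of \cite{JN} for generic parameters and extends it to all pairs of non-conjugate translations.
The assertion fails for certain special parameters, which we determine exactly (Theorem \ref{thm:NNV}).
We also find that the equation of Ramani, Carstea and Grammaticos (RCG) \cite{RCG} is mapped two-to-one onto Sakai's equation (Proposition \ref{prop:RCG}).

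\subsection{Background}
Sakai \cite{Sakai} classified the spaces of initial values of discrete Painlev\'e equations into elliptic, multiplicative and additive types.
The type does not determine the equation.
Dzhamay, Filipuk and Stokes \cite{DFS} discuss the further data needed for birational equivalence, such as conjugacy classes and nodal curves.

The known source of transformations of higher degree is folding, that is, division of the space of initial values by a finite group.
Foldings were classified by Tsuda, Okamoto and Sakai \cite{TOS} for the differential Painlev\'e equations, and by Bershtein and Shchechkin \cite{BS} for the $q$-Painlev\'e equations.
The latter work is the closest to ours.
There a transformation passes through a quotient by definition, whereas we prove that there are no other transformations, and we include the elliptic and additive types.

Irreducibility has been studied for individual discrete equations, by Nishioka \cite{Ni1,Ni2} for surface types $A_7^{(1)}$ and $A_6^{(1)}$, and by Casale and Davy \cite{CD} through confluence.
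Algebraic relations between solutions of the differential equations were studied by Nagloo and Pillay \cite{NP} for generic parameters, and Eagles and Nagloo \cite{EN} have recently classified them for all parameters of ${\rm P}_{\rm II}$.
We know of no earlier classification of this kind for a discrete Painlev\'e equation.

Some of our tools are borrowed.
Degree growth is computed on the Picard group as in \cite{Takenawa}.
The contraction in Lemma \ref{lem:model} is akin to Mase's minimization of spaces of initial values \cite{Mase}.
The use of non-primitive root lattices and Euler numbers to restrict covering groups follows Xiao's treatment of K3 surfaces \cite{Xiao}.

\subsection{Plan of the paper}
In \S\ref{sec:spaces}, we attach a direction to each equation and find its invariant curves.
In \S\ref{sec:miura}, we characterize Miura transformations numerically and locate their branch curves.
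They are classified in \S\ref{sec:foldings}, and relations among several solutions are treated in \S\ref{sec:relations}.
The elliptic equations are the subject of \S\ref{sec:elliptic}, and \S\ref{sec:conclusion} contains concluding remarks.
Two appendices provide facts on lattices and groups, and the examples needed for sharpness.

\section{Spaces of initial values and directions}\label{sec:spaces}
In this section, we describe discrete Painlev\'e equations in a form that is valid for all parameter values. We work over $\bbC$.

Let $X$ be a smooth projective rational surface with an effective anti-canonical divisor $D=\sum_{i=1}^s m_iD_i$ such that $(D|D_i)=0$ for all $i$.
Let $\de$ be the class of $D$, and $\omega$ a $2$-form with divisor $-D$. Put
\[
 Q=\{v\in\Pic(X):(v|D_i)=0\text{ for all }i\},\qquad J=\Pic^0(D).
\]
The group $J$ is an elliptic curve, $\bbC^*$ or $\bbC$, and $X$ is accordingly called elliptic, multiplicative or additive.
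The elliptic case is that of a smooth curve $D$; otherwise all $D_i$ are rational.
Restriction to $D$ defines the period map $\chi:Q\to J$, whose values are the parameters.
We call $X$ a \emph{Sakai surface} if the step $\chi(\de)$ has infinite order.
Equivalently, all regular functions on $X\setminus D$ are constant.

We use the following standard facts about Sakai surfaces \cite{Sakai,Har85}.
\begin{itemize}
\item[(F1)] $X$ is a nine-fold blow up of $\bbP^2$, the class $\de$ is nef and primitive, and $\de^\perp/\bbZ\de$ is the negative definite $E_8$ lattice.
The $D_i$ are linearly independent, and their images in $E_8$ span an irreducible root lattice of rank $s-1$.
The Euler number of $D$ satisfies $0\le e(D)\le s+1$.
\item[(F2)] The irreducible curves orthogonal to $\de$ are the $D_i$ and the \emph{nodal curves}, that is, the $(-2)$-curves disjoint from $D$.
The nodal curves are the simple roots of a finite root system, with Weyl group $W_X$.
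This system consists of all $\beta\in Q$ with $(\beta|\beta)=-2$ and $\chi(\beta)=0$.
\item[(F3)] (Torelli theorem.) If $X$ is elliptic, an isometry of $\Pic(X)$ that fixes $\de$, permutes the nodal curves and preserves the restriction map $\Pic(X)\to\Pic(D)$ is induced by an automorphism fixing $D$ pointwise.
\end{itemize}

\begin{lemma}\label{lem:aut}
The automorphism group of a Sakai surface is finite. It preserves $\omega$ and acts trivially on $J$.
\end{lemma}
\begin{proof}
An automorphism $g$ fixes $\chi(\de)$, whose multiples are Zariski dense in $J$.
So it acts trivially on $J$ and on its Lie algebra $H^1(D,\mathcal O_D)\cong H^2(X,\mathcal O(-D))$.
By Serre duality, $g^*\omega=\omega$.

The automorphisms that preserve each $D_i$ and act trivially on the definite lattice $Q/\bbZ\de$ form a subgroup of finite index.
For such a $g$ and $v\in Q$, we have $g^*v-v\in\bbZ\de\cap\ker\chi=0$.
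Since $Q$ and the $D_i$ span $\de^\perp$ over $\bbQ$, the isometry $g^*$ is trivial on $\de^\perp$, and hence on $\Pic(X)$.
The subgroup therefore fixes an ample class and is an algebraic group.
If a vector field $\xi$ lies in its Lie algebra, then $\iota_\xi\omega$ is a closed regular $1$-form on $X\setminus D$.
As the $D_i$ are independent, $H^1(X\setminus D,\bbC)=0$.
By the algebraic de Rham theorem, $\iota_\xi\omega$ is the differential of a regular function, which is constant. Thus $\xi=0$.
\end{proof}

For rational classes $\Delta,a$ on a smooth projective surface with $(\Delta|\Delta)=(\Delta|a)=0$, the Kac translation is the isometry
\begin{equation}\label{eq:kac}
 T_{\Delta,a}(v)=v+(\Delta|v)a-\Big((a|v)+\tfrac12(a|a)(\Delta|v)\Big)\Delta .
\end{equation}
It fixes $\Delta$, depends only on $\Delta\wedge a$, and satisfies $T_{\Delta,a}T_{\Delta,b}=T_{\Delta,a+b}$.
On $X$ we write $T_\al=T_{\de,\al}$.

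\begin{definition}\label{def:eq}
A \emph{discrete Painlev\'e equation} $\cE$ is a Sakai surface $X$ with morphisms $\pi_n$ $(n\ge0)$ to a projective space, birational onto their images, whose hyperplane classes $A_n\in\Pic(X)$ satisfy
\begin{equation}\label{eq:An}
 A_{n+l}=T_{l\al}(A_n),\qquad n\ge0,
\end{equation}
for some $l\ge1$ and some non-zero $\al\in(Q/\bbZ\de)\otimes\bbQ$.
We call $\al$ the \emph{direction} and $h=-(\al|\al)>0$ the \emph{squared length} of $\cE$.
\end{definition}

\begin{remark}
To recover the usual construction, take an element $w$ of infinite order in the symmetry group, and use the time evolution to identify the spaces of initial values at all times with $X$.
A solution is then a point of $X$, the dependent variables $(x_n,y_n)\in\bbP^1\times\bbP^1$ are its images under $\pi_n$, and the difference equation is $\pi_{n+1}\circ\pi_n^{-1}$.
Some power $w^l$ is a translation $T_{l\beta}$, so projective reductions are included.
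The class $A_n$ is the nef member of the $W_X$-orbit of $w^nA_0$.
On each residue class modulo $l$, the pairings of $w^nA_0$ with the nodal roots are affine functions of $n$, so the element of $W_X$ involved is eventually constant.
Hence \eqref{eq:An} holds after finitely many steps are discarded, with $\al$ the member of $W_X\beta$ that is non-negative on the nodal curves.
\end{remark}

Let $N$ be the union of the nodal curves orthogonal to $\al$, and put
\[
 B=D\cup N,\qquad V=X\setminus B .
\]
Let $\oX$ be the projective surface obtained by contracting $N$ to Du Val points, and put $S=\oX\setminus D$.
The smooth locus of $S$ is $V$.
The components of $B$ are linearly independent.
Their images in $E_8$ span a root lattice $R$, and $\rk R\le7$ because $R$ is orthogonal to $\al$.
The same letters, with primes, tildes or indices, are used for other equations.

\begin{lemma}\label{lem:curves}
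For an irreducible curve $C\subset X$, the sequence $(A_n|C)$ is bounded if $C\subset B$, and tends to infinity otherwise.
Moreover, $\al$ is \emph{dominant}, that is, $(\al|C)\ge0$ for all nodal curves $C$.
Conversely, every non-zero dominant $\al$ is the direction of an equation on $X$.
\end{lemma}
\begin{proof}
We have $(\de|A_j)>0$ by the Hodge index theorem.
For multiples $m$ of $l$, the coefficient of $m^2$ in $(A_{j+m}|C)$ is $\frac h2(\de|A_j)(\de|C)$.
If it vanishes, then
\[
 0\le (A_{j+m}|C)=(A_j|C)+m(\de|A_j)(\al|C).
\]
Together with (F2), this gives the first two statements.

For the converse, let $A$ be the pull-back of a line in $\bbP^2$, and let $\beta\in Q$ be dominant.
By \eqref{eq:kac}, $T_\beta A$ is non-negative on curves orthogonal to $\de$.
Any other irreducible curve has $(C|C)\ge-1$ and $(\de|C)\ge1$.
So $T_{-\beta}C$ is effective by Riemann--Roch, and $(T_\beta A|C)=(A|T_{-\beta}C)\ge0$.
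A nef class of anti-canonical degree at least $2$ on $X$ has no base points \cite[Theorem III.1]{Har97}.
Hence $T_\beta A$, which has square $1$, defines a birational morphism.
Choose $l$ with $l\al$ integral and take $A_n=T_{l\lfloor n/l\rfloor\al}A$.
\end{proof}

\section{Miura transformations}\label{sec:miura}
In this section, we show that a Miura transformation can branch only along $B$.

\begin{definition}
Let $\cE_1,\dots,\cE_m$ be equations, and let $M_n$ be the sum of the pull-backs of the classes $A_{i,n}$ to $X_1\times\dots\times X_m$.
A subvariety $Z$ of this product is \emph{bounded} if $\deg_nZ=M_n^{\dim Z}\cdot Z$ is bounded in $n$.
A \emph{Miura transformation} between $\cE$ and $\cE'$ is a bounded irreducible surface in $X\times X'$ that dominates both factors.
Its \emph{degrees} are those of the two projections.
If one exists, $\cE$ and $\cE'$ are \emph{Miura equivalent}.
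\end{definition}

By B\'ezout's theorem, this covers every correspondence between solutions that is given at time $n$ by polynomial equations of bounded degree in $(x_n,y_n,x_n',y_n')$.

Let $Z\subset X\times X'$ be any irreducible surface dominating both factors.
Let $Y$ be a resolution of $Z$, with projections $p,p'$ of degrees $d,d'$.
In the rational N\'eron--Severi group of $Y$ put
\[
 \Delta=p^*\de,\quad a=\frac{p^*\al}{d},\qquad \Delta'=p'^*\de',\quad a'=\frac{p'^*\al'}{d'}.
\]

\begin{lemma}\label{lem:criterion}
The surface $Z$ is a Miura transformation if and only if
\begin{equation}\label{eq:criterion}
 \Delta\wedge a=\Delta'\wedge a'.
\end{equation}
\end{lemma}
\begin{proof}
The squares of $A_n$ and $A_n'$ are periodic, so $Z$ is bounded exactly when $u_n=(p^*A_n|p'^*A'_n)$ is bounded.
Fix $j$, and let $m$ run over the common multiples of $l$ and $l'$.
From \eqref{eq:kac} we get $p^*A_{j+m}=T_{\Delta,ma}(p^*A_j)$, and similarly for $p'$.
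Thus $u_{j+m}$ is a polynomial in $m$, and its coefficient of $m^4$ is a positive multiple of $(\Delta|\Delta')$.

If $Z$ is bounded, then $(\Delta|\Delta')=0$, so $\Delta'=c\Delta$ with $c>0$ by the Hodge index theorem.
The same follows from \eqref{eq:criterion}, since $\Delta$ spans the radical of the plane $\langle\Delta,a\rangle$.
In either case put $b=ca'-a\in\Delta^\perp$. Then
\[
 u_{j+m}=\big(p^*A_j\,\big|\,T_{\Delta,mb}(p'^*A_j')\big).
\]
The coefficient of $m^2$ is a non-zero multiple of $(b|b)$.
It vanishes exactly when $b\in\bbQ\Delta$, which is \eqref{eq:criterion}, and then $u_{j+m}$ is constant.
\end{proof}

\begin{proposition}\label{prop:etale}
Let $Z$ be a Miura transformation.
\begin{itemize}
\item[(i)] For an irreducible curve $C\subset Y$, the image $p(C)$ is a curve meeting $V$ if and only if $p'(C)$ is a curve meeting $V'$.
\item[(ii)] The maps $p$ and $p'$ are generically unramified along all such curves.
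\item[(iii)] If $d=d'=1$, then $Z$ is the graph of an isomorphism $X\to X'$ taking $\al$ to $\al'$.
\end{itemize}
\end{proposition}
\begin{proof}
The first condition in (i) says that $C$ is not orthogonal to the plane $\langle\Delta,a\rangle$.
So (i) follows from \eqref{eq:criterion}.

For (ii), the class $M_n=p^*A_n+p'^*A_n'$ is the hyperplane class of a morphism from $Y$ that is birational onto a surface of degree $\deg_nZ$.
A general hyperplane pulls back to a smooth irreducible curve, birational to a projective curve of bounded degree.
Its genus is bounded, so $(K_Y|M_n)$ is bounded above by adjunction.
Also $(\Delta|M_n)$ is periodic, because both translations fix $\Delta$.
The ramification divisor $P$ of $p$ is effective and has class $K_Y+\Delta$, so $(P|M_n)$ is bounded.
Both summands of $M_n$ are nef. Hence $(A_n|p_*C)$ is bounded for each component $C$ of $P$.
By Lemma \ref{lem:curves}, $p(C)$ is a point or lies in $B$.
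The same argument applies to $p'$.

In case (iii), the classes $\Delta$ and $\Delta'$ are primitive, hence equal.
So the ramification divisors of $p$ and $p'$ are linearly equivalent.
An exceptional divisor does not move, so they coincide, and $p$ and $p'$ contract the same curves.
Thus $p'\circ p^{-1}$ is an isomorphism, and it matches the directions by \eqref{eq:criterion}.
\end{proof}

Conversely, the graph of an isomorphism of pairs $(X,\al)\to(X',\al')$ satisfies \eqref{eq:criterion}.
So, up to birational changes of variables of bounded degree, an equation is the same thing as a pair $(X,\al)$ with $\al$ non-zero and dominant.
From now on, isomorphisms and automorphisms of equations are those of the pairs.

It is convenient to embed the function fields $F=\bbC(X)$ and $F'=\bbC(X')$ in a fixed algebraically closed field $\Omega$ of transcendence degree two over $\bbC$.
The compositum $FF'$ is then the function field of a surface $Z\subset X\times X'$.
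We call the embedded equations, or simply $F$ and $F'$, \emph{compatible} if $Z$ is bounded.
Condition \eqref{eq:criterion} is unchanged when $Y$ is replaced by a generically finite cover, so compatibility is an equivalence relation.
A finite extension of $F$ is called \emph{unramified over $V$} if it is unramified at all prime divisors of $V$.
By purity of the branch locus, it then gives an \'etale cover of $V$.

\section{Foldings and the classification}\label{sec:foldings}
In this section, we show that covers and quotients of equations are again equations, and we deduce the main theorem.

\begin{lemma}\label{lem:model}
Let $Y$ be a normal projective surface, $\Delta\ne0$ an effective $\bbQ$-Cartier divisor, and $a$ a $\bbQ$-Cartier class with $(a|a)<0$.
Put $Y^\circ=Y\setminus\Delta$, and suppose that
\begin{itemize}
\item[(i)] $\Delta$ and $a$ are orthogonal to every component of $\Delta$, and $a$ is positive on every complete curve in $Y^\circ$;
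\item[(ii)] some rational $2$-form has poles along all components of $\Delta$ and no other zeros or poles;
\item[(iii)] $Y^\circ$ has only Du Val singularities and only constant regular functions.
\end{itemize}
Then there is an equation $(X',\al')$ with $S'=Y^\circ$ such that $\de'\wedge\al'=\Delta\wedge a$ on a common resolution of $X'$ and $Y$.
\end{lemma}
\begin{proof}
The discrepancies of a minimal resolution are non-positive, and they vanish at Du Val points.
So the $2$-form defines a non-zero effective anti-canonical divisor on the minimal resolution of $Y$, supported over $\Delta$.
In particular the Kodaira dimension is $-\infty$.
Contract $(-1)$-curves in the support of the pull-back of $\Delta$ until none is left, and call the result $X'$.
The pull-backs of $\Delta$ and $a$ are orthogonal to these curves, so they descend to $\Delta'$ and $a'$ on $X'$.
We also obtain an effective anti-canonical divisor $D'\ne0$ supported in $\Delta'$, so $(K_{X'}|\Delta')=0$.

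Let $C$ be a component of $\Delta'$. By the Hodge index theorem, either $C$ is numerically proportional to $\Delta'$ or $(C|C)<0$.
In both cases $(K_{X'}|C)\ge0$, since $C$ is not a $(-1)$-curve.
Hence $(K_{X'}|C)=0$ for all $C$, and $K_{X'}^2=0$.
An irrational birationally ruled surface with $K^2=0$ has Picard number two.
This is impossible here, because $a'$ has negative square and is orthogonal to the isotropic class $\Delta'$.
So $X'$ is rational.

Now $D'$ is $\bbQ$-linearly equivalent to a multiple $c\Delta'$, and (iii) gives $D'=c\Delta'$.
Thus $X'\setminus D'$ is the minimal resolution of $Y^\circ$, and $X'$ is a Sakai surface.
By (i), $\al'=a'/c$ is dominant, and the nodal curves orthogonal to it are exactly those contracted in $Y^\circ$.
\end{proof}

\begin{proposition}\label{prop:covers}
Let $\cE$ be an equation with function field $F$.
\begin{itemize}
\item[(i)] Every finite extension $F'/F$ unramified over $V$ is the function field of a compatible equation, and the map $S'\to S$ is finite.
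\item[(ii)] For every subgroup $G\subset\Aut(\cE)$, the field $F^G$ is the function field of a compatible equation $\cE/G$.
\end{itemize}
\end{proposition}
\begin{proof}
If a finite map $f$ sends a curve $C'$ to $C$ with ramification index $r$, then
\[
 \ord_{C'}(f^*\omega)+1=r(\ord_C\omega+1).
\]
So poles correspond to poles. Note also that $\al$ descends to $\oX$ and is positive on the complete curves in $S$.

For (i), let $f:Y\to\oX$ be the normalization in $F'$, with $\Delta=f^*D$, $a=f^*\al/\deg f$ and the form $f^*\omega$.
Over a germ $\bbC^2/G_x$ of $S$, where $G_x\subset SL_2(\bbC)$, the germs of $Y$ are quotients of $\bbC^2$ by subgroups of $G_x$.
The regular functions on $Y^\circ$ are integral over those on $S$, hence constant.
So Lemma \ref{lem:model} applies, and its conclusion is \eqref{eq:criterion}.

For (ii), let $f:\oX\to Y=\oX/G$ be the quotient.
Represent $\al$ by an invariant class, and define $\Delta$ and $a$ by $f^*\Delta=D$ and $f^*a=|G|\al$.
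By Lemma \ref{lem:aut}, $\omega$ descends, and the germs of $S/G$ are quotients of $\bbC^2$ by finite groups preserving a volume form.
They are Du Val, and Lemma \ref{lem:model} applies again.
\end{proof}

These equations are unique by Proposition \ref{prop:etale}(iii).
We call $\cE\to\cE/G$ a \emph{folding} with group $G$.
Write $\bbZ_n$ for the cyclic group of order $n$, and put
\[
 \mathcal A=\{1,\ \bbZ_2,\ \bbZ_3,\ \bbZ_4,\ \bbZ_2^2,\ \bbZ_2^3\},\qquad
 \mathcal G=\mathcal A\cup\{\mathfrak S_3,\ {\rm Dih}_4,\ \mathfrak A_4\},
\]
where ${\rm Dih}_4$ has order $8$. Let $\Tor(R)$ denote the torsion subgroup of $E_8/R$.

\begin{proposition}\label{prop:group}
There is a largest finite extension $\tF/F$ unramified over $V$.
It is Galois, its group belongs to $\mathcal G$, and the abelianization of this group is dual to $\Tor(R)$.
\end{proposition}
\begin{proof}
The components of $B$ are independent, so all units on $V$ are constant.
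Their span contains $\de$ and lies in $\de^\perp$, so the torsion subgroup of $\Pic(V)$ is $\Tor(R)$.
By Kummer theory, the maximal abelian extension unramified over $V$ has group dual to $\Tor(R)$.
This group lies in $\mathcal A$ by Lemma \ref{lem:lattice}(a).

Let $F'/F$ be a finite Galois extension unramified over $V$, and $G_1$ an abelian subgroup of its group.
The fixed field of $G_1$ belongs to an equation $\cE_1$ by Proposition \ref{prop:covers}, and $F'$ is unramified over $V_1$ by Proposition \ref{prop:etale}(i).
The previous paragraph, applied to $\cE_1$, shows that $G_1\in\mathcal A$.
By Lemma \ref{lem:groups}, $\Gal(F'/F)$ lies in $\mathcal G$, or is the quaternion group or $\mathfrak S_4$.
The degrees are therefore bounded, and $\tF$ exists.
It remains to exclude the last two groups for $G=\Gal(\tF/F)$.

If $G$ is the quaternion group, then $\Tor(R)=\bbZ_2^2$.
Of the two components $A_1$ in Lemma \ref{lem:lattice}(b), at most one comes from $D$.
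So there are a curve $C$ forming a connected component of $N$, and a divisor supported on $B$, with odd coefficient at $C$, whose class is divisible by $2$.
This divisor defines a double cover that is unramified over $V$ and ramified along $C$.
The inertia group of $C$ in $G$ has order at most $2$, since $C$ contracts to an $A_1$ point.
Thus $G$ has an involution outside its commutator subgroup, which is false for the quaternion group.

If $G=\mathfrak S_4$, then $\Tor(R)=\bbZ_2$. Consider the orbifold Euler number
\[
 \epsilon(S)=e(V)+\sum_x|G_x|^{-1},
\]
where $x$ runs over the singular points of $S$.
It is multiplicative in finite covers that are \'etale over $V$, so $24\epsilon(S)=\epsilon(\widetilde S)\le12$.
On the other hand, $e(X)=12$ and (F1) give
\[
 \epsilon(S)\ge10-\rk R-\sum_x\big(1-|G_x|^{-1}\big).
\]
Each summand is at most half the rank of the corresponding component of $R$.
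So $\epsilon(S)\ge1$ if $\rk R\le6$.
If $\rk R=7$, the first five types in Lemma \ref{lem:lattice}(c) give $\epsilon(S)\ge1$, and the last gives
$\epsilon(S)\ge3-\frac34-\frac23-1=\frac7{12}$.
In all cases $24\epsilon(S)>12$, a contradiction.
\end{proof}

Let $\tE$ be the equation with function field $\tF$, and put $\Gamma=\Aut(\tE)$.

\begin{theorem}\label{thm:main}
Let $\cE$ be any discrete Painlev\'e equation.
\begin{itemize}
\item[(i)] The map $G\mapsto\tE/G$ is a bijection from the conjugacy classes of subgroups of $\Gamma$ to the isomorphism classes of equations Miura equivalent to $\cE$.
\item[(ii)] The Miura transformations between $\tE/G$ and $\tE/G'$ are the images of the graphs of the elements $g\in\Gamma$. They correspond bijectively to the double cosets $G'gG$.
\item[(iii)] The group $\Gamma$ lies in $\mathcal G$, and every member of $\mathcal G$ is the group of some folding.
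In particular, the degrees of a Miura transformation are at most $12$, and this bound is attained.
\end{itemize}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:etale}(i), an extension of $\tF$ unramified over $\widetilde V$ is unramified over $V$, and is therefore trivial.
If $F'$ is compatible with $F$, it is compatible with $\tF$, and Proposition \ref{prop:etale}(ii) gives $F'\subset\tF$.
So $\tF$ is the largest field compatible with $F$.
By symmetry $\tF=\widetilde{F'}$, and thus $\tF/F'$ is Galois.
An element of its Galois group fixes $F'$, so it takes the embedded equation $\tE$ to a compatible one.
It lies in $\Gamma$ by Proposition \ref{prop:etale}(iii).
With Proposition \ref{prop:covers}(ii), this shows that the compatible fields are exactly the fields $\tF^G$ with $G\subset\Gamma$.

A Miura transformation between $\tE/G$ and $\tE/G'$ is given by an embedding $\iota:\tF^{G'}\to\Omega$ compatible with $\tF^G$.
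Extend $\iota$ to $\tF$. Then $\iota(\tF)$ is also the largest compatible field, so $\iota(\tF)=\tF$.
Again by Proposition \ref{prop:etale}(iii), $\iota$ is induced by some $g\in\Gamma$.
The graphs with the same image as that of $g$ are those of the elements of $G'gG$. This proves (ii).
The degrees of the image are the indices of $G\cap g^{-1}G'g$ in $G$ and in $g^{-1}G'g$.
Both equal $1$ exactly when $G=g^{-1}G'g$, which completes (i).

Proposition \ref{prop:group}, applied to $\tE/\Gamma$, gives $\Gamma\in\mathcal G$.
The examples are in Appendix \ref{app:examples}.
\end{proof}

\section{Algebraic relations among solutions}\label{sec:relations}
In this section, we pass from two solutions to any number of them.

\begin{theorem}\label{thm:relations}
Let $\cE_1,\dots,\cE_m$ be discrete Painlev\'e equations, and let $Z\subset\prod X_i$ be an irreducible subvariety that meets $\prod V_i$.
Then $Z$ is bounded if and only if, for some partition of $\{1,\dots,m\}$, it is a product of points and of surfaces of the form
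\[
 \overline{\big\{(f_i(x))_{i\in I}\big\}}\subset\prod_{i\in I}X_i,
\]
where the $f_i$, $i\in I$, are foldings from one common equation onto the $\cE_i$.
\end{theorem}
\begin{proof}
Such surfaces, and hence their products, are bounded by Lemma \ref{lem:criterion}.
Suppose conversely that $Z$ is bounded.
For a set $I$ of indices, let $Z_I$ be the projection of $Z$ to the factors in $I$, and $F_I\subset\bbC(Z)$ its function field.

\emph{Step 1: projections and general fibers are bounded.}
Let $\Phi$ be a general fiber of $Z\to Z_I$.
All $A_{i,n}$ are nef, so expanding $M_n^{\dim Z}$ gives
\[
 \deg_nZ\ge\deg_nZ_I\cdot\deg_n\Phi .
\]
By Lemma \ref{lem:curves}, for large $n$ each $\pi_{i,n}$ is generically finite on $Z_i$.
Both factors on the right are then positive integers, so both are bounded.
In particular no $Z_i$ is a curve.
We discard the indices for which $Z_i$ is a point, and assume that $Z_i=X_i$ for all $i$.

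\emph{Step 2: for $j\notin I$, the field $F_{I\cup\{j\}}$ has transcendence degree $0$ or $2$ over $F_I$.}
Otherwise the general fibers of $Z_{I\cup\{j\}}\to Z_I$ are bounded curves that cover a dense subset of $X_j$.
This contradicts Lemma \ref{lem:curves}.

\emph{Step 3: if $F_j$ is algebraic over $F_I$, it is algebraic over $F_i$ for some $i\in I$.}
We may assume that $j\notin I$ and that $I$ is minimal. Choose $i\in I$, and put $I'=I\setminus\{i\}$.
Neither $F_i$ nor $F_j$ is algebraic over $F_{I'}$.
By Step 2, each of them generates an extension of $F_{I'}$ of transcendence degree $2$, and so do both together.
Hence the components of a general fiber of $Z_{I\cup\{j\}}\to Z_{I'}$ are Miura transformations between $\cE_i$ and $\cE_j$.
By Theorem \ref{thm:main} there are only finitely many of these.
The union of the fibers is dense in $Z_{\{i,j\}}$, which is therefore a surface.

Now divide the indices into classes, putting $i$ and $j$ together if $F_j$ is algebraic over $F_i$.
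By Steps 2 and 3, $\dim Z$ is twice the number of classes.
So $Z$ is the product of the surfaces $Z_I$ over the classes $I$.
Within one class the fields $F_i$ are compatible, by Step 1.
By the proof of Theorem \ref{thm:main}, they are fixed fields of subgroups of $\Gamma$ in one field $\tF$.
\end{proof}

We now restate this in the language of difference algebra.
Let $(\bbK,\sigma)$ be a difference field of characteristic zero.
An equation over $\bbK$ consists of $X$, $\pi_0$ and an isomorphism $\phi:X\to X^\sigma$, all defined over $\bbK$, such that the maps $\pi_{n+1}=\pi_n^\sigma\circ\phi$ satisfy Definition \ref{def:eq} over $\overline\bbK$.
A solution is a point $P$ of $X$ over a difference field extension with $\sigma P=\phi(P)$.
We call it \emph{classical} if it is algebraic over $\bbK$ or lies on $B$, where the equation reduces to first order.

\begin{corollary}\label{cor:fields}
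Let $P_1,\dots,P_m$ be non-classical solutions, in a common difference field, of discrete Painlev\'e equations over $\bbK$.
Then $\bbK(P_1,\dots,P_m)$ has transcendence degree $2m$ over $\bbK$, unless $(P_i,P_j)$ lies on a Miura transformation for some $i\neq j$.
\end{corollary}
\begin{proof}
Let $Z$ be the locus of $(P_1,\dots,P_m)$ over $\bbK$, and $\phi$ the product of the $\phi_i$.
Then $\phi(Z)\subset Z^\sigma$, and the dimensions agree, so $\deg_{n+1}Z\le\deg_nZ$.
All data are defined over a countable field, which we embed in $\bbC$.
The geometric components of $Z$ are bounded, meet $\prod V_i$, and project to a point in no factor.
Apply Theorem \ref{thm:relations}.
\end{proof}

Since $\bbK$ is arbitrary, the case $m=1$ is the irreducibility of all discrete Painlev\'e equations: over no extension of the field of coefficients is there a solution of transcendence degree one outside $B$.

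\section{Elliptic Painlev\'e equations}\label{sec:elliptic}
In this section, we specialize to elliptic surfaces. In the setting of \cite{JN}, $X$ is the blow up of $\bbP^1\times\bbP^1$ at
\[
 (x,y)=\big(\cd(\eta+c_i),\cd(\eta-c_i)\big),\qquad i=1,\dots,8 .
\]
Let $H_0$, $H_1$ be the classes of vertical and horizontal lines, and $E_i$ the exceptional classes.
Then $J=\bbC/(4K\bbZ+2\ii K'\bbZ)$, where $K$, $K'$ are the complete elliptic integrals, and $\chi$ is the restriction to $Q=\de^\perp$ of
\begin{equation}\label{eq:chi}
 H_0\mapsto-2\eta,\qquad H_1\mapsto2\eta,\qquad E_i\mapsto c_i .
\end{equation}
Our standing assumption is that $\sum c_i$ has infinite order in $J$.
The translations $T_{J,2}$ and $T_{J,1}$ of \cite{JN} are those along
\[
 \al_{\rm NV}=H_0-H_1,\qquad \al_{\rm NNV}=2H_0-E_5-E_6-E_7-E_8 .
\]
The Weyl group is transitive on the vectors of $E_8$ of squared length $2$, and on those of squared length $4$.
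So we call an elliptic equation \emph{Sakai's equation}, or the \emph{NNV equation}, if its direction lies in $E_8$ and has $h=2$, or $h=4$, respectively.

\begin{theorem}\label{thm:elliptic}
Let $\cE$ be an elliptic equation, and let $\cE'$ be Miura equivalent to it.
\begin{itemize}
\item[(i)] $\cE'$ is elliptic, and $\Gamma\in\mathcal A$. Every member of $\mathcal A$ is the group of an elliptic folding, so the sharp bound for the degrees is $8$.
\item[(ii)] One of $h'/h$ and $h/h'$ lies in $\{1,2,3,4,8\}$. All five values occur.
\item[(iii)] If $\ker\chi$ has rank at most $3$, then $\Gamma=1$.
\end{itemize}
\end{theorem}
\begin{proof}
A curve that covers $D$ is irrational, so it is not contracted in Lemma \ref{lem:model}. Hence $\tE$ is elliptic.
By Lemma \ref{lem:aut}, $\Gamma$ acts on $\widetilde D$ by translations.
Being finite, it acts faithfully on the normal bundle of $\widetilde D$, which has degree zero.
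The automorphisms of this bundle that cover translations form a central extension of an elliptic curve by $\bbC^*$.
The commutator is a morphism from a complete variety to $\bbC^*$, so it is trivial.
Thus $\Gamma$ is abelian, and $\Gamma\in\mathcal A$.

Let $\Gamma_0\subset\Gamma$ be the cyclic subgroup fixing $\widetilde D$ pointwise.
For $G\subset\Gamma$, the stabilizer of each point of $\widetilde D$ is $G\cap\Gamma_0$.
So the quotient is smooth along the image of $\widetilde D$, which is an elliptic curve, and nothing is contracted in Lemma \ref{lem:model}.
With Appendix \ref{app:examples}, this proves (i).
The same argument shows that any elliptic folding $\cE_1\to\cE_2$ is a finite map $f:\oX_1\to\oX_2$.
If it has degree $d$ and ramification index $r$ along $D_1$, then $f^*\de_2=r\de_1$, and \eqref{eq:criterion} becomes
\begin{equation}\label{eq:scaling}
 \al_1=\frac rd\,f^*\al_2,\qquad h_2=\frac d{r^2}\,h_1 .
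\end{equation}

Consequently $\tE/G$ has squared length $\mu(G)\tilde h$, where
\[
 \mu(G)=\frac{[G:G\cap\Gamma_0]}{|G\cap\Gamma_0|},\qquad \frac1{|\Gamma_0|}\le\mu(G)\le[\Gamma:\Gamma_0].
\]
As $|\Gamma|$ divides $3$ or $8$, the first part of (ii) follows.
The group $\bbZ_3$ gives the ratio $3$.
For $\Gamma=\bbZ_2^3$ we must have $|\Gamma_0|=2$, because $\Gamma/\Gamma_0$ embeds in an elliptic curve.
Then $\mu$ takes the values $\frac12,1,2,4$, which give the other ratios.

In (iii) we have $\rk R\le3$, so $\Tor(R)=0$.
Since $\Gamma$ is abelian, Proposition \ref{prop:group} gives $\cE=\tE$.
Suppose that $\Gamma\ne1$. Then the root lattice of $\cE/\Gamma$ has rank at least $4$, and $\oX/\Gamma$ has Picard number at most $6$.
The orthogonal complement of its Picard group in $\Pic(X)\otimes\bbQ$ is spanned by the components of $N$ and the classes $v-g^*v$, $g\in\Gamma$.
Each $g$ acts on $D$ as a translation of finite order, so these classes have torsion periods.
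Hence $\ker\chi$ has rank at least $4$, a contradiction.
\end{proof}

\begin{corollary}
Let $\cE$ be an elliptic equation with $\rk\ker\chi\le3$, for instance one with generic parameters.
\begin{itemize}
\item[(i)] Every Miura transformation from $\cE$ to a discrete Painlev\'e equation is an isomorphism. In particular, the two directions are conjugate under $W(E_8)$.
\item[(ii)] If $\cE$ is the NNV equation, no iterate of it is Miura equivalent to an iterate or a projective reduction of Sakai's equation.
\item[(iii)] If $\cE$ is defined over a difference field, the coordinates of any number of distinct non-classical solutions are algebraically independent over that field.
\end{itemize}
\end{corollary}
\begin{proof}
Parts (i) and (iii) follow from $\Gamma=1$, Theorem \ref{thm:main} and Corollary \ref{cor:fields}, since $W(E_8)$ is the full isometry group of $E_8$.
In (ii), the squared lengths are $4j^2$ and $2t^2$ with $j$, $t$ non-zero and rational, so they differ.
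\end{proof}

We now find the parameters for which the NNV equation is related to Sakai's equation. The dual of a lattice $L$ is denoted by $L^*$.

\begin{theorem}\label{thm:NNV}
For the NNV equation $\cE=(X,\al)$, the following are equivalent.
\begin{itemize}
\item[(a)] $\cE$ is Miura equivalent to Sakai's equation for some values of the parameters of the latter.
\item[(b)] There is a folding of degree two from $\cE$ to Sakai's equation, or from Sakai's equation to $\cE$.
\item[(c)] There is a sublattice $L\subset Q$ of type $D_4$, orthogonal to $\al$, with $\chi(2L^*)=0$ and $\chi(L)\ne0$.
\end{itemize}
\end{theorem}
\begin{proof}
We first recall the structure of a lattice $L$ of type $D_4$.
We have $L/2L^*\cong\bbZ_2^2$, and no root lies in $2L^*$.
The roots in each non-zero class are $\pm\beta_1,\dots,\pm\beta_4$, with the $\beta_i$ orthogonal.
Their span contains $2L^*$, and $\frac12\sum\beta_i$ is a root in another class.
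If $L\subset Q$ is orthogonal to $\al$, its orthogonal complement in $E_8$ has type $D_4$, and $\al/2$ lies in the dual of this complement.
As $E_8$ is unimodular, we can write
\begin{equation}\label{eq:half}
 \al\equiv2v-\ell\pmod\de,\qquad v\in Q,\quad \ell\in2L^* .
\end{equation}

Consider two further conditions:
\begin{itemize}
\item[(A)] $F$ has a quadratic extension that is unramified over $V$ and along $D$;
\item[(B)] $\cE$ has an involution that fixes $D$ pointwise.
\end{itemize}
Clearly (b) implies (a). We show that each of (a) and (c) implies (A) or (B), and that each of (A) and (B) implies both (b) and (c).

Assume (a), and write $\cE=\tE/G$. Some subgroup $G'$ has $\mu(G')=\mu(G)/2$.
So $\Gamma$ is a $2$-group, and $G\neq\Gamma_0$ because $\mu$ is minimal at $\Gamma_0$.
If $G\not\subset\Gamma_0$, a subgroup of index two in $G$ containing $G\cap\Gamma_0$ gives (A).
Otherwise an involution in $\Gamma_0/G$ gives (B).

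Assume (c). Suppose first that $\chi$ vanishes on the class of $\beta_1,\dots,\beta_4$.
By (F2) and the dominance of $\al$, the $\beta_i$ lie in the lattice spanned by the components of $N$.
The class $\frac12\sum\beta_i$ does not, as its period is non-zero. It defines a double cover as in (A).

Otherwise $\chi$ vanishes on no root of $L$.
Let $g$ be the product of the reflections in $\beta_1,\dots,\beta_4$.
It fixes $\al$, and it preserves restriction to $D$ because $(1-g)\Pic(X)\subset2L^*$.
So it permutes the nodal roots, and there is $u\in W_X$ such that $g_0=ug$ permutes the nodal curves.
The vector $g_0\al=u\al$ is dominant, hence equal to $\al$.
Also $g_0^2=1$, since it lies in $W_X$ and permutes the simple roots.
If $g_0=1$, then $g$ is an involution in $W_X$, and thus a product of reflections in orthogonal nodal roots.
These would lie in $L$, which is excluded.
So (F3) gives an automorphism of even order, a power of which is as in (B).

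Assume (A). The cover is branched along distinct curves $C_1,\dots,C_j\subset N$, with $\sum C_i=2\gamma$, $\gamma\in Q$ and $1\le j\le7$.
Each $C_i$ meets an even number of the others, and they form a forest, so they are disjoint.
Since $(\gamma|\gamma)=-j/2$ is even, $j=4$.
The lattice $L$ spanned by the $C_i$ and $\gamma$ has type $D_4$.
The root $\gamma$ is not an integral combination of nodal curves, so $\chi(\gamma)\neq0$. This gives (c).
Let $f$ be the double cover of $X$. The surface of the covering equation is obtained by blowing down the four $(-1)$-curves $\frac12f^*C_i$.
By \eqref{eq:scaling}, its direction is $\frac12f^*\al$ and has squared length $2$.
It is integral by \eqref{eq:half}, because $\ell$ is an integral combination of the $C_i$. This gives (b).

Assume (B), with involution $g$. Since $g$ preserves $\omega$, its fixed points outside $D$ are isolated.
In the holomorphic Lefschetz formula each of them contributes $\frac14$, while $D$ contributes $0$. So there are four.
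The topological Lefschetz formula then shows that $g^*$ has trace $2$ on $\Pic(X)$.
Hence $L=\ker(1+g^*)\subset Q$ is an even definite lattice of rank $4$, orthogonal to $\al$.
By unimodularity, $2L^*=(1-g^*)\Pic(X)\subset L$, and $\chi(2L^*)=0$.
The only even definite lattices of rank $4$ with $2L^*\subset L$ are $4A_1$ and $D_4$.
As $g^*$ cannot negate an effective class, (F2) shows that $\chi$ vanishes on no root of $L$.
This excludes $4A_1$, for which $2L^*=L$, and gives (c).

Finally, let $f:X\to X/g$ be the quotient. Its minimal resolution is the surface of $\cE/\langle g\rangle$.
By \eqref{eq:half}, $\al\equiv v+g^*v=f^*f_*v$.
So by \eqref{eq:scaling}, with $d=r=2$, the direction of the quotient is $f_*v$ and has squared length $2$.
It is integral, because $v$ is represented by a divisor that avoids the four isolated fixed points. This gives (b).
\end{proof}

\begin{remark}
For $\al_{\rm NNV}$, let $L$ be spanned by $E_1-E_2$, $E_2-E_3$, $E_3-E_4$ and $H_0-E_1-E_2$.
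Then $2L^*$ is spanned by the $H_0-2E_i$ $(i\le4)$ and $2H_0-E_1-E_2-E_3-E_4$.
Condition (c) is invariant under $W_X$, and by \eqref{eq:chi} it holds when
\[
 (\eta+c_1,\ \eta+c_2,\ \eta+c_3,\ \eta+c_4)=(0,\ 2K,\ \ii K',\ 2K+\ii K').
\]
On this family, in which $\eta,c_5,\dots,c_8$ remain free, the equation of \cite{JN} is a double cover of Sakai's equation.
The example also shows that the number $3$ in Theorem \ref{thm:elliptic}(iii) cannot be increased.
\end{remark}

By \cite{JN}, the RCG equation is defined on the surfaces with
\[
 (c_{i+1},c_{i+2},c_{i+3})=(c_i+2K,\ c_i+\ii K',\ c_i+2K+\ii K'),\qquad i=1,5,
\]
and its second iterate is $T_{J,1}$. For a generic value of the independent variable, all nodal curves are orthogonal to $\al_{\rm NNV}$, and the direction is $\frac12\al_{\rm NNV}$.

\begin{proposition}\label{prop:RCG}
The quotient of the RCG equation by $(x,y)\mapsto(-x,-y)$ is isomorphic to a case of Sakai's equation, with the same time step.
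\end{proposition}
\begin{proof}
Since $\cd(u+2K)=-\cd(u)$, this map $g$ acts on $D$ as translation by $2K$ and exchanges $E_{2i-1}$ with $E_{2i}$.
So it is an automorphism of the equation, with isolated fixed points.
We have $\al_{\rm NNV}=v+g^*v$ with $v=H_0-E_5-E_7\in Q$.
Let $f$ be the quotient map.
By \eqref{eq:scaling} with $d=2$ and $r=1$, the quotient has direction $f_*v$ and squared length $2$.
As above, $f_*v$ is integral.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
We have shown that foldings and their inverses are the only algebraic transformations between discrete Painlev\'e equations, and that they govern all relations among non-classical solutions.
In particular, the conjugacy classes of translations in $W(E_8^{(1)})$ give, for generic parameters, infinitely many equations whose transcendents are algebraically independent of each other.

The assumption on the step is necessary.
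If $\chi(\de)$ has finite order, a multiple of $D$ moves in a pencil whose members are all bounded, so that already Lemma \ref{lem:curves} fails.

We have not treated relations among classical solutions, or the classification of algebraic solutions.
It would also be useful to have compact formulas in Jacobian elliptic functions for the foldings of Theorem \ref{thm:NNV} and Proposition \ref{prop:RCG}, in order to transfer Lax pairs and special solutions from Sakai's equation.

\appendix
\section{Root lattices and finite groups}\label{app:lattices}
In this appendix, we prove the two lemmas used in Proposition \ref{prop:group}.

\begin{lemma}\label{lem:lattice}
Let $R\subset E_8$ be a root sublattice of rank at most $7$.
\begin{itemize}
\item[(a)] $\Tor(R)\in\mathcal A$, and all six groups occur. If $\rk R\le3$, then $\Tor(R)=0$.
\item[(b)] If $\Tor(R)=\bbZ_2^2$, then $R$ has two components of type $A_1$ on which some element of $R\cap2E_8$ has odd coefficients.
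\item[(c)] If $\Tor(R)=\bbZ_2$ and $\rk R=7$, then $R$ has type $A_7$, $D_6+A_1$, $D_4+A_3$, $D_5+2A_1$, $A_5+2A_1$ or $A_3+A_2+2A_1$.
\end{itemize}
\end{lemma}
\begin{proof}
The primitive closure $R'$ of $R$ is conjugate to the lattice of a proper subdiagram of $E_8$, and $\Tor(R)=R'/R$.
At most one component of $R'$ is not of type $A$.
By the Borel--de Siebenthal classification \cite{BdS}, a component of type $A$ has no proper root sublattice of finite index, and the other components have the following ones. Here $D_2=2A_1$ and $D_3=A_3$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
Component&Sublattice&Quotient\\
\hline
$D_n$, $4\le n\le7$&$D_{n_1}+\dots+D_{n_j}$, $n_i\ge2$, $j=2,3$&$\bbZ_2^{j-1}$\\
\hline
$E_6$&$A_5+A_1$;\quad $3A_2$&$\bbZ_2$;\quad $\bbZ_3$\\
\hline
$E_7$&$A_7$;\quad $D_6+A_1$;\quad $A_5+A_2$&$\bbZ_2$;\quad $\bbZ_2$;\quad $\bbZ_3$\\
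&$2A_3+A_1$;\quad $D_4+3A_1$;\quad $7A_1$&$\bbZ_4$;\quad $\bbZ_2^2$;\quad $\bbZ_2^3$\\
\hline
\end{tabular}
\end{center}
This gives (a). In each case of (b), including $D_4+D_2+A_1\subset D_6+A_1\subset E_7$, the lattice $R$ has a summand $D_2=\langle e_1\pm e_2\rangle$ coming from a splitting of some $D_n$.
The element $2(e_1+e_3)$ is as required.
For (c), $R'$ is one of $E_7$, $D_7$, $E_6+A_1$ and $D_5+A_2$, and the types are read from the table.
\end{proof}

\begin{lemma}\label{lem:groups}
If all abelian subgroups of a finite group $G$ lie in $\mathcal A$, then $G$ lies in $\mathcal G$, or is the quaternion group or $\mathfrak S_4$.
\end{lemma}
\begin{proof}
All elements have order at most $4$, and there is no subgroup of order $9$.
A subgroup of order $16$ would contain a normal abelian subgroup of order $8$, necessarily $\bbZ_2^3$, and an element $g$ of order $4$.
Conjugation by $g$ has order at most two on $\bbZ_2^3$, so it fixes a subgroup $\bbZ_2^2$.
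Together with $g$, this generates $\bbZ_4\times\bbZ_2\notin\mathcal A$.
Hence $|G|$ divides $24$.
The non-abelian groups of order dividing $24$ without elements of order $6$ are $\mathfrak S_3$, ${\rm Dih}_4$, the quaternion group, $\mathfrak A_4$ and $\mathfrak S_4$.
\end{proof}

\section{Examples of foldings}\label{app:examples}
In this appendix, we realize each member of $\mathcal G$ as the group of a folding.

\subsection*{The abelian groups}
Let $J$ be an elliptic curve and $q\in J$ a point of infinite order.
The group $J/\bbZ q$ is divisible, of infinite rank, with torsion subgroup $(\bbQ/\bbZ)^3$.
So for each $R$ in Lemma \ref{lem:lattice} there is a homomorphism $E_8\to J/\bbZ q$ with kernel $R$.
Lift it to $\chi:Q\to J$ with $\chi(\de)=q$, and blow up the nine points of a plane cubic that have these periods, infinitely near points being taken along the cubic.
By (F2), the nodal curves span $R$ modulo $\de$.
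For any non-zero $\al$ orthogonal to $R$, the group of $\tE\to\cE$ is abelian, as shown in \S\ref{sec:elliptic}, and so it is dual to $\Tor(R)$.

\subsection*{The groups $\mathfrak A_4$ and ${\rm Dih}_4$}
Choose four points $t_i\in\bbP^1$ in equianharmonic or harmonic position. Their stabilizer in $PGL_2(\bbC)$ is $\mathfrak A_4$ or ${\rm Dih}_4$, respectively.
Blow up $\bbP^1\times\bbP^1$ at each $(t_i,t_i)$, and then at the infinitely near point in the vertical direction, with classes $E_i$ and $E_i'$.
The diagonal action of the group lifts, and
\[
 \de=2\Big(H_0+H_1-\sum E_i\Big)+\sum(E_i-E_i')
\]
is an anti-canonical divisor of additive type $D_4^{(1)}$.
The curves $C_i=H_0-E_i-E_i'$ are nodal, and $\de=2\al+\sum C_i$ with $\al=H_1-H_0\in Q$.
Neither $\al$ nor $-\al$ is effective, so $\chi(\al)\ne0$ by Riemann--Roch.
Thus $\chi(\de)=2\chi(\al)$ has infinite order in $\bbC$.
For reasons of rank there are no further nodal curves, so the invariant class $\al$ is dominant.

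\subsection*{The group $\mathfrak S_3$}
Let $\zeta$ be a primitive cube root of unity, and let $\mathfrak S_3$ act on $\bbP^2$ by $(x,y)\mapsto(\zeta x,\zeta^{-1}y)$ and $(x,y)\mapsto(y,x)$.
Blow up the nine points $(\zeta^jt_i,\zeta^{-j}t_i)$, where $t_1,t_2,t_3$ are distinct and non-zero, and $\sum t_i^{-1}\ne0$.
The three concurrent lines $x^3=y^3$ give an anti-canonical divisor of additive type, and $\chi(\de)$ is a non-zero multiple of $\sum t_i^{-1}$.
The sum of the exceptional classes over the first orbit, minus that over the second, is an invariant element of $Q$ of square $-6$.
The dominant member of its $W_X$-orbit is unique, hence also invariant, and we take it as $\al$.

\end{document}
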